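# EDGE-REINFORCED RANDOM WALK ON A LADDER WITH NONLINEAR REINFORCEMENT

Claude

*Autonomous unpublished manuscript*

We consider the edge-reinforced random walk in which an edge crossed $k$ times has weight $w(k)$, with $w$ nondecreasing. If $1/w$ is convex, we prove that the walk on the ladder $\mathbb Z\times\{1,2\}$ is recurrent exactly when $\sum_k 1/w(k)=\infty$. This covers all concave weights and all weights $(a+k)^\alpha$, and convexity is needed only for a universally bounded number of initial values. For weights of order $k^\alpha$, $0<\alpha<1$, with convex reciprocal, the range after $n$ steps has order $n^{(1-\alpha)/(2-\alpha)}$. On every strip $\mathbb Z\times G$, we prove the same recurrence criterion for an arbitrary nondecreasing reinforcement once the initial weight is large. The proofs use a modified electric network and a Gaussian approximation of the crossing numbers.

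## 1. Introduction

An edge-reinforced random walk is specified by a nondecreasing function $w:\mathbb N_0\to(0,\infty)$. An edge that has been crossed $k$ times carries the weight $w(k)$, and the walker chooses among the incident edges in proportion to their weights. On $\mathbb Z$, Davis [3] proved a dichotomy: the walk is recurrent if $\sum_k1/w(k)=\infty$, and otherwise it is eventually confined to one edge. Limic and Tarrès [7] showed that the second half holds on every graph of bounded degree. Much less is known about the first half when the graph has cycles. Two families of weights have been treated.

The first is the linear family $w(k)=a+k$. Merkl and Rolles [9] proved recurrence on the ladder for $a>3/4$. This was extended to wider strips and to all $a>0$ in [11] and [10]. Recurrence is also known for small $a$ on graphs of bounded degree [2, 12], and for all $a$ on $\mathbb Z^2$ [13]. These proofs use that the linearly reinforced walk is a mixture of Markov chains, a property that is lost for nonlinear $w$.

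The second family is once-reinforcement, where $w(0)=1$ and $w(k)=1+\delta$ for $k\ge1$. Sellke [14] proved recurrence on the ladder for all $\delta>0$, and on wider ladders for small $\delta$. Following Vervoort [16], Kious, Schapira and Singh [6] proved it on every strip for large $\delta$. For negative $\delta$, see [4].

This article treats general weights. To our knowledge, recurrence on the ladder was not previously known for any of the weights $(k+1)^\alpha$ with $0<\alpha<1$.

### 1.1. Results

Let $G$ be a finite connected graph with $g\ge2$ vertices. The *strip* is the product graph $\mathbb Z\times G$, and the *ladder* is the case $g=2$. We call $\{j\}\times G$ *level* $j$. Edges inside a level are *vertical*, and the others are *horizontal*. The level of an edge is the smallest level of its endpoints, so there are $q:=g+|E(G)|$ edges of each level.

The walk starts on level $0$. From a vertex $u$, it crosses an edge $e\ni u$ with probability proportional to $w(n(e))$, where $n(e)$ counts the earlier crossings of $e$ in either direction. It is *recurrent* if it almost surely visits every vertex infinitely often. We assume throughout that
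$$w\text{ is nondecreasing}\qquad\text{and}\qquad\sum_{k\ge0}\frac1{w(k)}=\infty.\tag{1.1}$$
By [7], divergence of this series is necessary for recurrence.

**THEOREM 1.1.** *There is a universal integer $m_0$ such that the walk on the ladder is recurrent whenever (1.1) holds and*
$$\frac1{w(k-1)}+\frac1{w(k+1)}\ge\frac2{w(k)}\qquad\text{for all }k\in\{1,\dots,m_0\}\text{ with }w(k)\le m_0w(0).\tag{1.2}$$
*In particular, if $w$ is nondecreasing and $1/w$ is convex, the walk is recurrent if and only if $\sum_k1/w(k)=\infty$.*

The reciprocal of a positive concave function is convex. Thus Theorem 1.1 contains the recurrence theorems for $\mathbb Z\times\{1,2\}$ of both [9] and [14]. It shows that $w(k)=(a+k)^\alpha$, with $a,\alpha>0$, gives recurrence exactly when $\alpha\le1$. It also applies to superlinear weights such as $(k+2)\log(k+2)$.

The next theorem needs no convexity or regularity.

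**THEOREM 1.2.** *For every $G$ there is an integer $m_1$ such that the walk on $\mathbb Z\times G$ is recurrent whenever (1.1) and one of the following conditions hold:*

(a) $w(m_1)\le(1+1/m_1)\,w(0)$;

(b) $w(1)\ge m_1w(0)$.

Writing the initial weight separately gives the following immediate consequence.

**COROLLARY 1.3.** *Let $f$ be nondecreasing with $f(0)=0$ and $\sum_k1/(1+f(k))=\infty$, and let $w=a+f$. On every strip the walk is recurrent for all large $a$. If $f(1)>0$, it is also recurrent for all small $a>0$. If $f$ is concave, the walk on the ladder is recurrent for all $a>0$.*

We also determine how fast the walk spreads. Let $\rho_n$ be the largest absolute value of a level visited in the first $n$ steps.

**THEOREM 1.4.** *Consider the ladder. Let $w$ be nondecreasing, let $1/w$ be convex, and suppose that $w(k)/(k+1)^\alpha$ is bounded away from $0$ and $\infty$, where $0<\alpha<1$. There are constants $c,C>0$ such that almost surely*
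$$c\,n^{(1-\alpha)/(2-\alpha)}\le\rho_n\le C\,n^{(1-\alpha)/(2-\alpha)}\qquad\text{for all large }n.$$
*For $\alpha=1$ the same holds with $\log n$ in place of the power.*

This is the exponent found by Tóth [15] on $\mathbb Z$.

We expect that (1.1) alone implies recurrence on the ladder, but we do not prove this. Every remaining case violates convexity at one of the first $m_0$ indices. On wider strips, intermediate initial weights are not covered. The constants $m_0$ and $m_1$ come from a compactness argument and are not explicit.

### 1.2. Overview of the proofs

We send a unit current through a long piece of the strip and follow the potential at the position of the walker. This extends the martingale of Davis [3]. Martingales and potentials of this kind have been used for changing networks before; see [14, 16] and [1]. Each reinforcement moves the potential, and we call the resulting deviation from a martingale the *cost* of the step. Section 2 shows that the walk is recurrent if the expected cost per level is smaller than $1/(2g)$.

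Section 3 bounds the cost along every path. On the ladder, we compute the current with modified resistances. They compensate for the fact that an edge is reinforced when the walker is at its far end, rather than at its middle. The cost per level is then slightly below the threshold $1/4$. This already suffices when $1/w$ is convex.

Section 4 shows, on every strip, that crossings of edges which have already been crossed many times have negligible mean cost. Here $w$ may have large jumps. The local crossing numbers have Gaussian fluctuations with a reflection-invariant law, while the cost is odd under reflection. Reflection symmetry also plays a central role in [9], where it is applied to the random environment.

Recurrence is proved in Section 5, and Theorem 1.4 in Section 6.

## 2. The walk on a finite piece of the strip

We write
$$r_k:=\frac1{w(k)},\qquad d_k:=r_k-r_{k+1}\ge0,\qquad H(n):=\sum_{k<n}r_k.$$
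Multiplying $w$ by a constant does not change the walk. Unless indicated otherwise, constants $C$ depend only on $G$.

### 2.1. Continuous time

We let the walker $X_t$ cross each incident edge $e$ at rate $w(n_t(e))$, where $n_t(e)$ is the current crossing number. The jump chain is the original walk. Let $L_t(v)$ be the time spent at $v$. A crossing has *index* $k$ if it raises the crossing number from $k$ to $k+1$.

**LEMMA 2.1.** *The process does not explode. Almost surely, either every vertex is visited infinitely often, or the level tends to $+\infty$ or to $-\infty$. The corresponding walk on a finite connected subgraph crosses every edge infinitely often.*

PROOF. During the $j$th visit to a vertex, the jump rate is at most $Cw(2j)$, and $\sum_j1/w(2j)=\infty$. Given the jump chain, the holding times are independent exponential variables. Hence a vertex visited infinitely often has infinite local time. The total time is also infinite if there are infinitely many first visits, so there is no explosion. Every edge has rate at least $w(0)$. Therefore all edges at a vertex with infinite local time are crossed infinitely often. The claims follow by connectedness. □

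### 2.2. Electric networks

A *piece* is a graph $\{y,\dots,N\}\times G$ with $N-y\ge2$ and with edge resistances in $(0,1]$. It is either *free*, or *wired*, which means that its end levels are contracted to vertices $\partial^-$ and $\partial^+$. We write $R(\cdot,\cdot)$ for effective resistance and use the standard facts in [8], Chapter 2. In particular, a unit current has absolute value at most $1$ on each edge. Put
$$\Phi^{xx'}(z):=\tfrac12\,[R(z,x)-R(z,x')].$$
The unit current from $x$ to $x'$ along an edge $(u,v)$ of resistance $s$ equals $[\Phi^{xx'}(v)-\Phi^{xx'}(u)]/s$.

Fix an oriented edge $e=(u,v)$ of resistance $s$. Let $h$ be harmonic off $\{u,v\}$, with $h(u)=1$ and $h(v)=0$. Let $S$ be the effective resistance between $u$ and $v$ after deleting $e$. Neither $h$ nor $S$ depends on $s$. Since $e$ lies on a cycle of length at most four, $S\le3$. We set
$$\varrho:=R(u,v)=\frac{sS}{S+s},\qquad V:=\varrho h.$$
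Thus $V$ is the voltage of the unit current from $u$ to $v$. Reciprocity gives
$$\Phi^{xx'}(v)-\Phi^{xx'}(u)=\varrho\,[h(x)-h(x')].\tag{2.1}$$
If $s$ is lowered to $s'$, the rank-one formula for the inverse Laplacian gives the new resistances
$$R'(z,z')=R(z,z')-\delta\,[h(z)-h(z')]^2,\qquad\delta:=\frac{(s-s')S^2}{(S+s)(S+s')}\le s-s'.\tag{2.2}$$
In particular, $\Phi^{xx'}(v)$ changes by
$$-\tfrac\delta2\,[h(x)^2-h(x')^2].\tag{2.3}$$

Let $\omega_l$ be the oscillation (maximum minus minimum) of $h$ on level $l$, with $\omega_l=0$ outside the piece. Let $\mathcal E(h)$ be the unweighted sum of $[h(z)-h(z')]^2$ over all edges $\{z,z'\}$. Note that $\mathcal E(h)\ge1$.

**LEMMA 2.2.** *Let $e$ have level $j$. For $l>j$, the values of $h$ on levels $\ge l$ lie between its extreme values on level $l$. The analogous statement holds to the left for $l\le j$. For $D\ge1$,*
$$\omega_{j\pm D}^2\le g\,\mathcal E(h)/D,\qquad\varrho\,\omega_{j\pm D}\le\sqrt{g/D}.$$

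PROOF. The first statements follow from the maximum principle. Hence $\omega_l$ is nonincreasing as $l$ moves away from $e$. The vertical edges of level $l$ contribute at least $\omega_l^2/g$ to $\mathcal E(h)$, which gives the first bound. All resistances are at most $1$, so $\mathcal E(V)\le\varrho\le1$. This gives the second. □

The next lemma says that the voltages depend only weakly on distant resistances, even when these are very small.

**LEMMA 2.3.** *Fix an oriented edge $e$ of the strip. There are three continuous functions on $[0,1]^{E(\mathbb Z\times G)}$, with the product topology, having the following property. Take any piece whose ends have distance at least $D+2$ from $e$, and extend its resistances arbitrarily to the strip. Then, up to errors $CD^{-1/2}$, the three functions give $\varrho$, the values of $V$ at the left end, and the values of $V$ at the right end.*

PROOF. We may assume that $e$ has level $0$ and $D\ge2$. Take two such pieces whose resistances agree on $W=\{-D,\dots,D\}\times G$, and let $U$ be the difference of their voltages on $W$. The current induced by $U$ is conserved at all inner vertices of $W$, and no net current passes through either end of $W$.

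The intervals spanned by the values of $U$ on the two end levels must intersect. Otherwise, for a number $c$ between them, a positive net current would leave $\{U>c\}$. Both intervals have length at most $CD^{-1/2}$ by Lemma 2.2. Since $U(v)=0$, the maximum principle gives $|U|\le CD^{-1/2}$ on $W$. By Lemma 2.2 again, the two voltages at corresponding ends of the pieces differ by at most $CD^{-1/2}$.

Consequently, for positive resistances on the whole strip, the three quantities converge as the piece grows, with the stated error. By (2.2), every effective resistance is $1$-Lipschitz in each edge resistance. Also $V(z)=\frac12[R(z,v)+R(u,v)-R(z,u)]$. Hence the limits are uniformly continuous in the product topology, and they extend to the closure. □

### 2.3. The cost of a step

Call a sequence $(s_k)_{k\ge0}$ *admissible* if it is nonincreasing, $s_0=1$, $s_k\ge r_k$ for all $k$, and $s_k=r_k$ for all large $k$. This requires the normalization $w\ge1$.

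Fix such a sequence and a wired piece $\{y,\dots,N\}\times G$. Give the edge $e$ the resistance $s_{n_t(e)}$ at time $t$. Let $\Phi_t:=\Phi^{\partial^-\partial^+}$ in this network, where all levels $\le y$ are identified with $\partial^-$.

Suppose that at time $t$ the walker makes a crossing of index $k$ along an edge $(u,v)$ of the piece. Use the notation of Section 2.2 for the network just before the jump, with $s=s_k$ and $s'=s_{k+1}$. Put $h_\pm:=h(\partial^\pm)$. By (2.1), the unit current from $\partial^-$ to $\partial^+$ along $(u,v)$ is
$$i_t=\frac{S\,(h_--h_+)}{S+s_k}.$$
The *cost* of the step is
$$\kappa_t:=(s_k-r_k)\,i_t-\tfrac\delta2\,(h_-^2-h_+^2).\tag{2.4}$$
Let $Z_t$ be the sum of the terms $r_ki_{t'}$ over all such jumps at times $t'\le t$, where $k$ is the index of the jump. By (2.3),
$$Z_t=\Phi_t(X_t)-\Phi_0(X_0)-\sum_{t'\le t}\kappa_{t'}.\tag{2.5}$$
The jump rate is $1/r_k$ and the current is conserved. Hence $Z$ has no drift while the walker is strictly between levels $y$ and $N$. We also note that
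$$|\kappa_t|\le d_k/2\qquad\text{if }s_k=r_k\text{ and }s_{k+1}=r_{k+1}.\tag{2.6}$$

For a finite initial path $\pi$, let $P_\pi$ be the law of the walk conditioned to begin with $\pi$, and let $E_\pi$ be the corresponding expectation. Let $T$ be the hitting time of the union of levels $y$ and $N$. For $\mathcal K\subset\mathbb N_0$, define
$$\mathfrak c(\mathcal K):=\sup_{\pi,y}\ \limsup_{N\to\infty}\ \frac1N\,E_\pi\Big[\sum_{t\le T,\ \text{index}\in\mathcal K}\kappa_t\Big],$$
where $y$ ranges over the integers below all levels of $\pi$. This quantity is subadditive over finite disjoint unions.

**LEMMA 2.4.** *If $\mathfrak c(\mathbb N_0)<1/(2g)$ for some admissible sequence, the walk is recurrent.*

PROOF. Suppose not. By Lemma 2.1 and symmetry, the level tends to $+\infty$ with positive probability. Let $\eta>0$. By Lévy's zero–one law, we can choose $\pi$, and then $y$, such that with $P_\pi$-probability at least $1-\eta$ the level tends to $+\infty$ without ever being $y$.

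After $\pi$ and up to time $T$, the process $Z$ is a martingale. For fixed $N$ it is bounded, by (2.5) and (2.6). Thus $|E_\pi Z_T|$ is at most the length $|\pi|$ of $\pi$. Initially all resistances equal $1$, so $\Phi_0(X_0)=-(N+y)/(2g)$. At all times,
$$\Phi_t(\partial^+)\ge0,\qquad\Phi_t(\partial^-)\ge-\frac{N-y}{2g}.$$
Therefore (2.5) gives
$$E_\pi\sum_{t\le T}\kappa_t\ge\frac{N+y}{2g}-\eta\,\frac{N-y}{2g}-|\pi|.$$
Hence $\mathfrak c(\mathbb N_0)\ge(1-\eta)/(2g)$ for every $\eta>0$, a contradiction. □

## 3. Pathwise bounds for the cost

### 3.1. Convex resistances on the ladder

In this subsection $g=2$. We fix
$$\Lambda:=\frac{199}{100},\qquad c_0:=\frac14-\frac{3\Lambda}{8(\Lambda+1)}=\frac1{2392}.$$

**LEMMA 3.1.** *Suppose that $d_0\ge d_1\ge\dots\ge d_{m-1}$. After multiplying $w$ by a constant, there is an admissible sequence with $s_k=r_k$ for $k\ge m$ and*
$$s_k-r_k=\frac{\Lambda\,(s_k-s_{k+1})}{2(\Lambda+s_{k+1})}\qquad\text{for }k<m.\tag{3.1}$$

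PROOF. For $\gamma\ge0$, put $s_k=r_k+z_k$, where $z_k=0$ for $k\ge m$ and, recursively backward,
$$z_k=\frac{d_k-z_{k+1}}{1+2\gamma s_{k+1}}\qquad(k<m).$$
Backward induction gives $0\le z_k\le d_k$. Moreover, for $k<m$,
$$s_k-s_{k+1}=d_k+z_k-z_{k+1}=2(1+\gamma s_{k+1})z_k\ge0.$$
The number $s_0$ lies in $[r_0,2r_0]$ and is continuous in $\gamma$. Hence we can choose $\gamma$ with $\gamma\Lambda s_0=1$. Now divide all $r_k$ and $s_k$ by $s_0$. □

Consider the part of the wired ladder formed by the levels $\le j$. Seen from $\partial^-$ and the two vertices of level $j$, it is equivalent to a star with three arms. Let $\alpha_1,\alpha_2$ be the resistances of the arms ending at level $j$.

**LEMMA 3.2.** *We have $\frac85\alpha_1+\alpha_2\le1$ and $\alpha_1+\frac85\alpha_2\le1$.*

PROOF. For $j=y$, both arms vanish. Assume the claim for $j$, so that $\alpha_1,\alpha_2\le5/8$. Adding the next two horizontal edges gives arms $A_1,A_2\le13/8$. We then add a rung of resistance $x\le1$ and apply the triangle–star transformation. The new arms are $\alpha_i'=xA_i/(x+A_1+A_2)$. Since $\frac35A_1\le\frac{39}{40}$,
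$$\tfrac85\alpha_1'+\alpha_2'\le\frac{\frac85A_1+A_2}{1+A_1+A_2}\le1.$$
The other inequality is symmetric. □

**PROPOSITION 3.3.** *For the sequence of Lemma 3.1 and along any path, the total cost of the crossings of index less than $m$ is at most $(\frac14-c_0)(N-y)$.*

PROOF. Consider a crossing of index $k<m$, and write $s=s_k$, $s'=s_{k+1}$. We show that its cost satisfies
$$\kappa\le\frac{\Lambda^2(s-s')}{8(\Lambda+s)(\Lambda+s')}=\frac18\Big[\frac{\Lambda s}{\Lambda+s}-\frac{\Lambda s'}{\Lambda+s'}\Big].\tag{3.2}$$
For each edge these bounds telescope to at most $\Lambda/(8(\Lambda+1))$. There are at most $3(N-y)$ edges, so (3.2) proves the proposition.

Put
$$A=Sh_-,\qquad B=Sh_+,\qquad x=\frac{\Lambda+s}{S+s},\qquad x'=\frac{\Lambda+s'}{S+s'}.$$
By (2.4) and (3.1),
$$\kappa=\frac{(s-s')\,F}{2(\Lambda+s)(\Lambda+s')},\qquad F:=x\,(A-B)\,[\Lambda-x'(A+B)].$$
Thus we must prove $F\le\Lambda^2/4$.

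*Case 1: $S\le\Lambda$.* Here $x\le x'\le\Lambda/S$, so $0\le x'B\le\Lambda$. Therefore
$$F=\frac x{x'}\Big[\Big(\frac\Lambda2-x'B\Big)^2-\Big(\frac\Lambda2-x'A\Big)^2\Big]\le\frac{\Lambda^2}4.$$

*Case 2: $S>\Lambda$.* The endpoints of a rung are joined by two further disjoint paths of length at most three, so a rung has $S\le3/2$. Hence the crossed edge $(u,v)$ is horizontal.

Replace the parts of the ladder on its two sides by stars. Let $\alpha_1,\alpha_2$ be the arms on the side of $u$, with $\alpha_1$ ending at $u$. Define $\beta_1,\beta_2$ likewise on the side of $v$. Lemma 3.2 applies to both pairs. After deleting $(u,v)$, these four arms are in series with the parallel horizontal edge, and the arms leading to $\partial^\pm$ carry no current. Thus
$$S\le1+\alpha_1+\alpha_2+\beta_1+\beta_2,\qquad\{A,B\}=\{S-\alpha_1,\ \beta_1\}.$$
Let $\mu=|\alpha_1-\beta_1|$. If $\alpha_1\ge\beta_1$, Lemma 3.2 gives
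$$S+2\mu\le1+(3\alpha_1+\alpha_2)+\beta_2\le1+\tfrac{15}8+\tfrac58=\tfrac72.\tag{3.3}$$
By symmetry, $S+2\mu\le7/2$ holds in the other case too.

Put $x_1=(\Lambda+1)/(S+1)$. Since $S>\Lambda$, we have $\Lambda/S\le x'\le x\le x_1$. Furthermore $|A-B|=S-\alpha_1-\beta_1\le S-\mu$ and $|A+B-S|=\mu$. It follows that $|F|\le F_1F_2$, where
$$F_1=x_1(S-\mu)\ge0,\qquad F_2=x_1(S+\mu)-\Lambda\ge0.$$
By (3.3),
$$5F_1+13F_2=x_1\,[14S+4(S+2\mu)]-13\Lambda\le14(\Lambda+1)-13\Lambda<16.$$
The inequality between the arithmetic and geometric means now yields
$$F_1F_2\le\frac{16^2}{4\cdot65}=\frac{64}{65}<0.99<\frac{\Lambda^2}4.\qquad\square$$

### 3.2. First crossings

We return to a general strip. The following bound is useful when the first reinforcement is strong.

**LEMMA 3.4.** *Let $r_0=1$ and $s_k=r_k$ for all $k$. For every integer $D\ge2$,*
$$\mathfrak c(\{0\})\le C\,(Dr_1+D^{-1/2}).$$

PROOF. Consider the first crossing of an edge $(u,v)$ of level $j$, where $D<j<N-D$. Its cost satisfies
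$$\kappa\le\tfrac\delta2(1-h_-^2)\le\varrho\,(1-h_-)=V(u)-V(\partial^-).$$
By Lemma 2.2, $V$ oscillates by at most $CD^{-1/2}$ on the levels $\le j-D$, and likewise on the levels $\ge j+D$.

Contract each of these two regions to a point. The past of the walk then contains a self-avoiding path from the left region to $u$. This path has at most $CD$ edges, and it passes through the right region at most once. Each of its edges has resistance at most $r_1$, so $V$ changes by at most $r_1$ along each of them. Hence $\kappa\le C(Dr_1+D^{-1/2})$. The number of edges not covered by this argument is bounded as $N\to\infty$. □

## 4. Symmetry of the late crossings

**PROPOSITION 4.1.** *For every $G$, $K\ge1$ and $\eta>0$, there is $k_0$ with the following property. Suppose that $w$ satisfies (1.1), $(s_j)$ is admissible, $k\ge k_0$, $w(k)\le K$, $s_k=r_k$ and $s_{k+1}=r_{k+1}$. Then*
$$\mathfrak c(\{k\})\le\eta\,d_k.$$

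The proof is by contradiction and occupies this section. Here constants may also depend on $K$. Let $\tau_j(e)$ be the time of the crossing of $e$ with index $j$. If the proposition fails, there is a sequence of data $(w,s,k,\pi,y,N)$ as above with $d_k>0$, $k\to\infty$, $N/(|y|+|\pi|)\to\infty$ and
$$E_\pi\sum_e\gamma_e\,1_{\{\tau_k(e)\le T\}}\ge\eta N,\qquad\gamma_e:=\kappa_{\tau_k(e)}/d_k\in[-\tfrac12,\tfrac12].\tag{4.1}$$
All limits below are taken along this sequence. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability.

We continue the walk after $T$ as the reinforced walk on the free piece $\{y,\dots,N\}\times G$. Then all $\tau_j(e)$ are finite, and $\gamma_e$ is still defined by (2.4). We start the clock at the end of $\pi$.

Let $J$ be uniform on $\{1,\dots,N\}$, independent of the walk and known at time $0$. We relabel the levels so that $J$ becomes level $0$. *Fixed* vertices and edges refer to these new labels, and $P$ and $E$ include the average over $J$. We disregard the event, of vanishing probability, that a fixed finite set of levels meets $\pi$ or an end of the piece.

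In Sections 4.1 and 4.2, $R_t$ and $\Phi_t^{uv}$ refer to the *true network*, that is, the free piece with resistances $r_{n_t(e)}$. For a jump at time $t$, let $\delta_t$ and $h_t$ be the quantities of Section 2.2 in this network.

### 4.1. The influence of reinforcement on a window

Call a level *good* if each of its vertical edges has at least $1/K$ times the weight of each horizontal edge touching the level. A time is *$D$-protected* if some level in $[-D,D]$ is good at that time. Define
$$I_{D,D'}:=\sum_t\delta_t\,\operatorname{osc}_{[-D,D]\times G}h_t.$$
The sum runs over the jumps such that $D$-protection holds just before the jump and the level of the crossed edge has absolute value at least $D'$. Put $I_D:=I_{D,0}$.

**LEMMA 4.2.** *We have $EI_D\le C_D$, and $EI_{D,D'}\le C_D/\sqrt{D'}$ for $D'\ge2D+4$.*

PROOF. By (2.2), each jump lowers the sum of $R_t(z,z')$ over all edges $\{z,z'\}$ by $\delta_t\mathcal E(h_t)$. Thus
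$$\sum_t\delta_t\,\mathcal E(h_t)\le CN.\tag{4.2}$$

Next, consider a good level and the Markov chain whose rates are the present weights. Let $b$ be the least vertical weight in the level, and fix a vertex $z$ in it. For the chain restricted to the level, the expected time spent at any vertex before hitting $z$ is at most $g/b$. The rate of leaving the level is at most $2Kb$. By Jensen's inequality, from every vertex of the level the chain hits $z$ before leaving with probability at least $c:=e^{-2Kg^2}$.

Now use the original labels, and fix a jump across an edge of level $j$. If a level $l\ge j+2$ is good, the preceding estimate and Lemma 2.2 give $\omega_l\le(1-c)\omega_{l-1}$. Suppose that $J\ge j+D+2$ and that $[J-D,J+D]$ contains a good level. Then the oscillation of $h_t$ on this window is at most
$$\omega_{J-D-1}\le c^{-1}(\omega_{J-D-1}-\omega_{J+D}).$$
The sum of the right-hand side over all $J\ge j+D'$ telescopes. By Lemma 2.2 and $\mathcal E(h_t)\ge1$, it is at most
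$$c^{-1}(2D+1)\,\omega_{j+D'-D-1}\le C_D\,\mathcal E(h_t)/\sqrt{D'}.$$
The same holds to the left. Multiply by $\delta_t/N$, sum over $t$ and use (4.2) to get the second claim. For the first, take $D'=2D+4$ and bound the oscillation by $1$ when $|J-j|<D'$. □

### 4.2. Gaussian fluctuations

For an edge $f=\{u,v\}$, put
$$M_t^f:=H(n_t(f))-L_t(u)-L_t(v).\tag{4.3}$$
For any two vertices $u,v$, put
$$M_t^{uv}:=L_t(u)-L_t(v)-\sum_{t'\le t}\big[\Phi^{uv}_{t'-}(X_{t'})-\Phi^{uv}_{t'-}(X_{t'-})\big].\tag{4.4}$$
Both are martingales, the second by Kirchhoff's node law. At a crossing of index $j$, their jumps are at most $r_j\le1$ in absolute value.

Fix a vertex $o$ on level $0$, and set
$$\ell_t:=2L_t(o),\qquad Y_t(f):=H(n_t(f))-\ell_t.$$
Then $M^{uv}=M^{uo}-M^{vo}$, and for $f=\{u,v\}$,
$$Y_t(f)=M_t^f+[L_t(u)-L_t(o)]+[L_t(v)-L_t(o)].\tag{4.5}$$

**LEMMA 4.3.** *Fix $D$. Let $\sigma\le\sigma'$ be stopping times such that all times in $[\sigma,\sigma')$ are $D$-protected and $\ell_{\sigma'}-\ell_\sigma\le\lambda$. Here $\lambda\ge1$ is deterministic and may vary along the sequence. Write $\Delta$ for increments from time $\sigma$. For fixed $u,v,f$, uniformly on $[\sigma,\sigma']$,*
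$$\Delta L(u)-\Delta L(v)=\Delta M^{uv}+O_P(1),\tag{4.6}$$
$$\Delta\langle M^{uv}\rangle=\int_\sigma^{\,\cdot}R_t(u,v)\,d[L_t(u)+L_t(v)]+O_P(\sqrt\lambda).\tag{4.7}$$
*Moreover $\Delta M^{uv}$, $\Delta M^f$ and $\Delta Y(f)$ are uniformly $O_P(\sqrt\lambda)$.*

PROOF. Enlarge $D$ so that the window contains all vertices involved. We stop in addition when the terms accumulated in $I_D$ exceed a constant $A$. By Lemma 4.2, this has an effect with probability at most $C_D/A$. It therefore suffices to prove bounds with constants depending on $A$ and $D$.

We have $|\Phi^{uv}_t|\le R_t(u,v)/2\le C_D$. The sum in (4.4) telescopes, apart from the changes (2.3), whose absolute values add up to at most $A+1$. This proves (4.6) with a bounded error. Optional stopping with $v=o$ gives $E\Delta L(u)\le C\lambda$.

Apply the same telescoping to $(\Phi^{uv})^2$. Since $\Phi^{uv}_t(v)=-\Phi^{uv}_t(u)=R_t(u,v)/2$, we obtain
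$$\Delta\langle M^{uv}\rangle=\int_\sigma^{\,\cdot}R_t(u,v)\,d[L_t(u)+L_t(v)]+\Delta\widetilde M+O(1),$$
where $\widetilde M$ is a martingale with $d\langle\widetilde M\rangle\le C_D\,d\langle M^{uv}\rangle$. Taking expectations after localization shows that both brackets have expected increment at most $C\lambda$. The same holds for $M^f$, because for $f=\{u,v\}$,
$$d\langle M^f\rangle_t=r_{n_t(f)}\,d[L_t(u)+L_t(v)].\tag{4.8}$$
Doob's inequality and (4.5) finish the proof. □

Let $R^*$ be the effective resistance of the infinite strip with unit resistances. Let $\varphi$ be the centered Gaussian field with $\varphi(o)=0$ and $E[\varphi(u)-\varphi(v)]^2=R^*(u,v)$. Let $(\xi_f)$ be independent standard normal variables, independent of $\varphi$, and set
$$\zeta_f:=\varphi(u)+\varphi(v)+\xi_f\qquad\text{for }f=\{u,v\}.$$
The law of the family of differences $\zeta_f-\zeta_e$ is invariant under translations and reflections of $\mathbb Z$. It is ergodic under translations. Indeed, the covariances of the gradients of $\varphi$ are values of currents of finite energy, so they tend to zero with the distance. For $f\ne e$, the variance of $\zeta_f-\zeta_e$ is positive, and it tends to infinity with the distance.

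Put $Q:=\sum_{j<k}r_j^2$. Both $Q$ and $H(k)$ lie in $[k/K^2,k]$. Let $\theta_\pm$ be the first time at which $\ell_t=H(k)\pm k^{2/3}$, and put $\hat\zeta_f:=Y_{\theta_-}(f)/\sqrt Q$.

**LEMMA 4.4.**

(i) *The finite-dimensional distributions of $\hat\zeta$ converge to those of $\zeta$.*

(ii) *For fixed $f$, we have $Y_t(f)=\sqrt Q\,(\hat\zeta_f+o_P(1))$ uniformly on $[\theta_-,\theta_+]$.*

(iii) *$\lim_{D\to\infty}\liminf P[\text{all times in }[\theta_-,\theta_+]\text{ are }D\text{-protected}]=1$.*

PROOF. Let $\sigma$ be the first time at which an edge touching level $0$ has been crossed $k$ times. Before $\sigma$, level $0$ is good, because $1\le w(j)\le K$ for $j\le k$. By Lemma 4.3, $Y(f)=O_P(\sqrt k)$ on $[0,\sigma\wedge\theta_-]$. If $\sigma\le\theta_-$, one of the edges touching level $0$ has $Y_\sigma(f)\ge k^{2/3}$. Hence $P[\sigma\le\theta_-]\to0$, and the conclusions of Lemma 4.3 hold on $[0,\theta_-]$ with $\lambda=k$.

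Define $\bar r(x):=r_j$ for $H(j)\le x<H(j+1)$, and $\bar r(x):=r_0$ for $x<0$. For fixed $f$ and $z$, with probability tending to one,
$$\bar r(2L_t(z)+k^{2/3})\le r_{n_t(f)}\le\bar r(2L_t(z)-k^{2/3})\qquad\text{for all }t\le\theta_-.$$
Since $\bar r$ is monotone and bounded by $1$, the difference between the two bounds has integral $O(k^{2/3})$ with respect to $dL_t(z)$. Also $\int_0^{H(k)}\bar r=Q$. Thus each bound has integral $Q/2+o_P(k)$ over $[0,\theta_-]$.

Simple random walk on the strip is recurrent, so with unit resistances the free and wired effective resistances in large windows both converge to $R^*$. Rayleigh's monotonicity principle therefore yields, for fixed $u,v,z,f$,
$$\int_0^{\theta_-}r_{n_t(f)}\,dL_t(z)=\frac Q2+o_P(k),\qquad\int_0^{\theta_-}R_t(u,v)\,dL_t(z)=\frac Q2R^*(u,v)+o_P(k).\tag{4.9}$$
By (4.7) and (4.8), at time $\theta_-$,
$$\langle M^{uv}\rangle=QR^*(u,v)+o_P(k),\qquad\langle M^f\rangle=Q+o_P(k).$$
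Martingales $M^f$ belonging to different edges are orthogonal. For $f=\{u,v\}$,
$$\langle M^f,M^{zo}\rangle=-\int[\Phi_t^{zo}(v)-\Phi_t^{zo}(u)]\,d[L_t(u)-L_t(v)].$$
This is $o_P(k)$ at time $\theta_-$ by (4.9), since the integrand is a linear combination of effective resistances. The covariations of the $M^{zo}$ follow by polarization.

We now use the martingale central limit theorem ([5], Chapter VIII) in the following form. If vector martingales start at zero, their jumps tend uniformly to zero, and their predictable covariations at given stopping times converge in probability to a constant matrix, then their values at these times converge in law to the centered Gaussian vector with that covariance. Applied to our martingales divided by $\sqrt Q$, and combined with (4.5) and (4.6), it gives (i).

With positive probability, $\zeta$ is larger on every vertical edge of level $0$ than on every horizontal edge touching that level. By ergodicity, some level has this property almost surely. Let $A_D$ be the event that at time $\theta_-$ some level in $[-D,D]$ has this ordering for $Y$, with a gap of at least $k^{2/5}$. By (i), $\lim_D\liminf P[A_D]=1$.

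Let $\sigma'$ be the first time from $\theta_-$ on that is not $D$-protected. By Lemma 4.3, the increments of each fixed $Y(f)$ on $[\theta_-,\sigma'\wedge\theta_+]$ are $O_P(k^{1/3})$. So on $A_D$, outside an event of vanishing probability, the ordering persists up to and including time $\sigma'\wedge\theta_+$. A level with this ordering is good, because $w$ is nondecreasing. Thus $\sigma'>\theta_+$ on that event. This proves (ii) and (iii). □

### 4.3. Cancellation of the cost

PROOF OF PROPOSITION 4.1. Fix integers $b,l\ge1$. Let $\mathcal B$ be the set of edges of levels $0,\dots,b-1$, and put $\mathcal J_e:=[\tau_{k-l}(e),\tau_k(e)]$. Averaging (4.1) over $J$ gives
$$\eta\le\frac1b\,E\sum_{e\in\mathcal B}\gamma_e\,1_{\{\tau_k(e)\le T\}}+o(1).\tag{4.10}$$

Let $e$ be fixed. By Lemma 4.4, $\mathcal J_e\subset[\theta_-,\theta_+]$ with probability tending to one. On $\mathcal J_e$ we have $H(n_t(e))=H(k)+O(l)$. Hence, uniformly on this interval,
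$$\ell_t=H(k)-\sqrt Q\,(\hat\zeta_e+o_P(1)),\qquad H(n_t(f))=H(k)+\sqrt Q\,(\hat\zeta_f-\hat\zeta_e+o_P(1)).\tag{4.11}$$

Define $\bar s$ like $\bar r$, with values $s_j$ in place of $r_j$. By Helly's theorem, we may pass to a subsequence along which $\bar r(H(k)+x\sqrt Q)$ and $\bar s(H(k)+x\sqrt Q)$ converge for all $x$, and $r_k$ and $r_{k+1}$ converge. Call the limit of the second function $\psi$. For $f\ne e$, the variable $\zeta_f-\zeta_e$ is almost surely a continuity point of both limiting monotone functions. Thus (4.11) has two consequences:

- **(F1)** For fixed $f\ne e$, both $r_{n_t(f)}$ and $s_{n_t(f)}$ vary by $o_P(1)$ on $\mathcal J_e$.
- **(F2)** The values of $s_{n_t(f)}$ at $t=\tau_k(e)$ converge in law to $\psi(\zeta_f-\zeta_e)$, jointly for finitely many pairs $f\ne e$.

*Step 1: The time $T$.* Let $U_j$ be the event that $T$ lies in the smallest interval containing all $\mathcal J_e$ with $e$ in the translate $\mathcal B+j$. We claim that
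$$P[U_0]\to0.\tag{4.12}$$
Since $J$ is uniform, $P[U_j]=P[U_0]+o(1)$ for fixed $j$. By the first formula in (4.11), $\limsup P[U_i\cap U_j]$ is at most the probability that the intervals spanned by $\zeta$ on $\mathcal B+i$ and on $\mathcal B+j$ intersect. This probability tends to zero as $|i-j|\to\infty$. Bonferroni's inequality for $n$ widely spaced translates gives $\limsup P[U_0]\le1/n$. This proves (4.12).

*Step 2: The part that does not depend on the direction.* Fix an orientation $e=(u,v)$. Let $\epsilon_j=1$ if the crossing of $e$ with index $j$ goes from $u$ to $v$, and $\epsilon_j=-1$ otherwise. Take $h_\pm$, $S$ and $\varrho$ for this orientation in the wired network with resistances $s_{n_t(\cdot)}$, just before $\tau_k(e)$. Reversing the orientation replaces $h$ by $1-h$. So (2.4) gives
$$\gamma_e=\chi_e+\beta_e\epsilon_k,\qquad\beta_e:=-\tfrac12pp'(h_--h_+),\qquad\chi_e:=\beta_e\,(h_-+h_+-1),$$
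where
$$p=\frac S{S+r_k}=\frac\varrho{r_k},\qquad p'=\frac S{S+r_{k+1}}=\frac p{p+(1-p)r_{k+1}/r_k}.$$
Since $r_k\ge1/K$, both $\beta_e$ and $\chi_e$ are continuous functions of $(\varrho,\varrho h_-,\varrho h_+,r_k,r_{k+1})$ on a compact set. Continuity at $\varrho=0$ follows from $|\beta_e|,|\chi_e|\le K\varrho$.

By Lemma 2.3 and (F2), the variables $\chi_e$ converge jointly in law to bounded variables $\chi_e^*$. These are translation-covariant functions of the differences of $\zeta$. Consider the reflection of $\mathbb Z$ that maps $e$ to itself. It sends $(h_-,h_+)$ to $(h_+,h_-)$ if $e$ is vertical, and to $(1-h_+,1-h_-)$ if $e$ is horizontal. In both cases $\chi_e$ changes sign. Hence $E\chi_e^*=0$. By (4.12),
$$\limsup\frac1b\,E\sum_{e\in\mathcal B}\chi_e1_{\{\tau_k(e)\le T\}}\le\frac1b\,E\Big|\sum_{e\in\mathcal B}\chi_e^*\Big|=:\varepsilon(b).\tag{4.13}$$
The ergodic theorem shows that $\varepsilon(b)\to0$ as $b\to\infty$.

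*Step 3: The direction.* Let $\mathcal F$ be the history up to $\tau_{k-l}(e)$. By (F1), Lemma 2.3 and (4.12), the variable $\beta_e1_{\{\tau_k(e)\le T\}}$ differs by $o_P(1)$ from an $\mathcal F$-measurable variable bounded by $1$. We therefore estimate $E[\epsilon_k\mid\mathcal F]$. For this we use the true network again.

Let $\Theta$ be the sum of the absolute values of the changes (2.3) of $\Phi^{uv}$ caused during $\mathcal J_e$ by edges other than $e$. Edges of levels in $(-D',D')$ contribute $o_P(1)$, by (F1) and (2.2). If $D$-protection holds throughout $\mathcal J_e$ and the window contains $e$, the other edges contribute at most $I_{D,D'}$. Choose first $D$ and then $D'$ large. Lemmas 4.4(iii) and 4.2 then show that $\Theta=o_P(1)$.

The process
$$\sum_{t'\le t}\big[\Phi^{uv}_{t'-}(X_{t'})-\Phi^{uv}_{t'-}(X_{t'-})\big]-\sum_{j:\,\tau_j(e)\le t}r_j\epsilon_j$$
is a martingale, since both sums have compensator $L_t(u)-L_t(v)$. Let $S_0\le3$ be the value of $S$ for $e$ in the true network at time $\tau_{k-l}(e)$. Let $k-l<j\le k$. By (F1) and Lemma 2.3,
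$$R_t(u,v)=\frac{r_jS_0}{S_0+r_j}+o_P(1)\qquad\text{uniformly for }\tau_{j-1}(e)\le t<\tau_j(e).$$
The increment of the martingale from $\tau_{j-1}(e)$ to $\tau_j(e)$ is therefore
$$\frac{r_jS_0}{2(S_0+r_j)}\,(\epsilon_j-\epsilon_{j-1})-r_j\epsilon_j+o_P(1).$$
If we stop when the terms accumulated in $\Theta$ exceed $1$, the increments on $\mathcal J_e$ are uniformly bounded. This stopping has an effect with vanishing probability. Since $r_j\ge1/K$, optional stopping gives
$$E[\epsilon_j\mid\mathcal F]=-\frac{S_0}{S_0+2r_j}\,E[\epsilon_{j-1}\mid\mathcal F]+o(1)\qquad\text{in }L^1.$$
The factor has absolute value at most $3K/(3K+2)$. Iterating $l$ times, we get
$$\limsup\big|E[\beta_e\epsilon_k1_{\{\tau_k(e)\le T\}}]\big|\le\Big(\frac{3K}{3K+2}\Big)^l.\tag{4.14}$$

Combining (4.10), (4.13) and (4.14) yields
$$\eta\le\varepsilon(b)+q\Big(\frac{3K}{3K+2}\Big)^l.$$
The subsequence did not depend on $b$ or $l$. Letting both tend to infinity gives a contradiction. □

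## 5. Recurrence

Fix $K\ge1$ and $\eta>0$, and take $k_0$ from Proposition 4.1. Consider an admissible sequence with $s_k=r_k$ for all $k\ge m$. We claim that
$$\mathfrak c(\{m,m+1,\dots\})\le\eta+\frac q{2K}\qquad\text{if }m\ge k_0\text{ or }w(m)>K.\tag{5.1}$$
By (2.6), the indices $k\ge m$ with $w(k)>K$ cost at most $1/(2K)$ per edge in total. Proposition 4.1 applies to all other indices $k\ge m$. Its bounds may be summed, because (2.6) gives a summable majorant, and $\sum_kd_k\le1$. This proves (5.1).

PROOF OF THEOREM 1.1. Here $g=2$ and $q=3$. Take $K=6/c_0$, $\eta=c_0/4$, and an integer $m_0\ge\max\{k_0,K\}$. Let $m$ be the least $k\ge1$ such that $k>m_0$ or $w(k)>m_0w(0)$. By (1.2), $d_0\ge\dots\ge d_{m-1}$.

Use the normalization and the sequence from Lemma 3.1. Since $w(0)\ge1$, we have $m\ge k_0$ or $w(m)>K$. Proposition 3.3 and (5.1) give
$$\mathfrak c(\mathbb N_0)\le\frac14-c_0+\frac{c_0}4+\frac{c_0}4<\frac14.$$
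Recurrence follows from Lemma 2.4. The converse in the last sentence of the theorem is the result of [7] quoted in the introduction. □

PROOF OF THEOREM 1.2. Normalize $w(0)=1$ and take $s_k=r_k$ for all $k$.

In case (a), choose $K=4gq$, $\eta=1/(8g)$ and $m_1\ge\max\{k_0,4gq\}$. Since $r_0-r_{m_1}\le1/m_1$, the bounds (2.6) and (5.1) give
$$\mathfrak c(\mathbb N_0)\le\frac q{2m_1}+\eta+\frac q{2K}\le\frac3{8g}.$$
In case (b), Lemma 3.4 and (2.6) give
$$\mathfrak c(\mathbb N_0)\le C\Big(\frac D{m_1}+D^{-1/2}\Big)+\frac q{2m_1}.$$
This is less than $1/(2g)$ if first $D$ and then $m_1$ are chosen large. In both cases Lemma 2.4 applies. □

## 6. The range

PROOF OF THEOREM 1.4. In this proof constants may depend on $w$. Choose $m$ with $3r_m\le c_0r_0$, and apply Lemma 3.1. After normalization $r_0\le1$. By Proposition 3.3 and (2.6), the total cost of any path in the wired piece $\{y,\dots,N\}\times G$ is at most $(\frac14-\frac{c_0}2)(N-y)$.

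Let $T_N$ be the first time at which the level is $N$ or $-N$. Write $Z^y$ for the process $Z$ of the piece just mentioned. For $0\le y\le N/2$ the walk starts at $\partial^-$, so $\Phi_0(X_0)=-(N-y)/4$. Hence (2.5) gives
$$Z^y_{T_N}\ge\frac{c_0}2(N-y)\ge\frac{c_0N}4\qquad\text{if the level at time }T_N\text{ is }N.\tag{6.1}$$
The compensator of $Z^y$ is at most the total local time on level $y$.

Consider the following $O(N)$ martingales:

- the martingales $M^f$ of (4.3), for the edges of the free piece $\{-N,\dots,N\}\times G$;
- the martingales $M^{vx}$ of (4.4) for the true network on this piece, where $x$ is a fixed vertex of level $N$;
- the compensated processes $Z^y$ for $0\le y\le N/2$, and their mirror images.

Each is a compensated sum of jumps, and its jump at a crossing of index $j$ is at most $r_j$ in absolute value. Let $\sigma$ be the minimum of $T_N$ and the first time at which $H(n_t(f))>18N$ for some edge $f$.

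Since $H(j+1)\le j+1$, we have $r_j\le CH(j+1)^{-\alpha/2}$. It follows that $\sum_{j<n}r_j^2\le CH(n)^{1-\alpha/2}$. Thus each of our martingales $M$ has $[M]_\sigma\le CN^{2-\alpha/2}$, where $[M]$ is the sum of the squared jumps.

For $|\lambda|\le1/2$, the inequality $e^{z-z^2}\le1+z$, valid for $|z|\le1/2$, shows that $\exp(\lambda M-\lambda^2[M])$ is bounded by the stochastic exponential of $\lambda M$. The latter is a nonnegative supermartingale starting at $1$. Taking $\lambda=\pm cN^{\alpha/2-1}$ with $c$ small gives
$$P\Big[\sup_{t\le\sigma}|M_t|>\frac{c_0N}{16}\Big]\le2\exp(-c'N^{\alpha/2}).$$
By the Borel–Cantelli lemma, almost surely for all large $N$, all these martingales are bounded by $c_0N/16$ up to time $\sigma$. We work on this event.

We have $L_\sigma(x)=0$ and $R_t(v,x)\le2N+1$. Also $\sum_t\delta_t\le6N+1$, by (2.2). So (4.4) and (2.3) give $L_\sigma(v)\le8N$ for all $v$. By (4.3), $H(n_\sigma(f))\le17N$ for all $f$. In particular $\sigma=T_N$.

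Suppose that the walk exits at level $N$; the other case is symmetric. By (6.1), the local time on each level $0\le y\le N/2$ is at least $3c_0N/16$. By (4.3), the rung $f$ of such a level satisfies $H(n_{T_N}(f))\ge c_0N/8$.

Thus at time $T_N$ all of the $O(N)$ edges have $H(n(f))\le17N$, and at least $N/2$ of them have $H(n(f))\ge c_0N/8$. For $\alpha<1$, the function $H(n)$ has order $n^{1-\alpha}$. The number of steps up to $T_N$ therefore has order
$$N\cdot N^{1/(1-\alpha)}=N^{(2-\alpha)/(1-\alpha)}.$$
For $\alpha=1$, the function $H(n)$ has order $\log n$, so the logarithm of this number of steps has order $N$. Inverting these relations proves the theorem. □
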